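\documentclass[12pt]{amsart}
\usepackage[margin=.85in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{open}[thm]{Open Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Sharp second terms for Riesz means of mixed Steklov problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

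\begin{abstract}
We determine the second term of the Riesz means of the Steklov--Neumann (sloshing) and Steklov--Dirichlet eigenvalues. The result holds in every dimension, for every positive order, and on every Lipschitz container which has a contact angle at almost every point of its waterline. The coefficient is an explicit function of this angle. In the plane we prove the two-term bound of Hassannezhad and Laptev with the optimal second coefficient, over their full range of angles and with a remainder of the same order. We also extend the eigenvalue asymptotics of Levitin, Parnovski, Polterovich and Sher to all angles, as those authors conjectured.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain whose boundary is locally a Lipschitz graph. We call $\Omega$ a \emph{container} if
\[
\partial\Omega=\cF\sqcup\cB,\qquad \emptyset\ne\cF\subset\{x_n=0\},
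\]
where the free surface $\cF$ is relatively open in $\partial\Omega$ and is a Lipschitz open subset of $\R^{n-1}$, and $\Omega$ lies below $\cF$ near each point of $\cF$. The wall $\cB$ need not stay below $\{x_n=0\}$. We study the sloshing problem
\begin{equation}\label{slosh}
\Delta u=0\ \text{ in }\Omega,\qquad \partial_{\bf n}u=0\ \text{ on }\cB,\qquad \partial_{x_n}u=\nu u\ \text{ on }\cF,
\end{equation}
and the Steklov--Dirichlet problem
\begin{equation}\label{dir}
\Delta u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\cB,\qquad \partial_{x_n}u=\eta u\ \text{ on }\cF.
\end{equation}
Their eigenvalues $0=\nu_1<\nu_2\le\cdots$ and $0<\eta_1\le\eta_2\le\cdots$ are those of two Dirichlet-to-Neumann operators $\cD_N$ and $\cD_D$ in $L^2(\cF)$. For $\gamma>0$ the Riesz means are
\[
R_\gamma^\Omega(z,\cD_N)=\sum_j(z-\nu_j)_+^\gamma,\qquad R_\gamma^\Omega(z,\cD_D)=\sum_j(z-\eta_j)_+^\gamma .
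\]
Both have the leading term $C_{n,\gamma}|\cF|z^{n+\gamma-1}$ as $z\to\infty$, where
\[
C_{n,\gamma}:=(2\pi)^{1-n}\int_{\R^{n-1}}(1-|\xi|)_+^\gamma\,d\xi,\qquad C_{1,\gamma}:=1 .
\]

The next term depends on how the wall meets the free surface. Let $S_\alpha$ be the sector $\{-\alpha<\theta<0\}$ of the $(x_1,x_n)$-plane. The wedge $W_\alpha=S_\alpha\times\R^{n-2}$ has the free face $\cF_\infty=\{x_1>0,\ x_n=0\}$. We say that $\Omega$ has \emph{contact angle} $\alpha=\alpha(s)\in(0,2\pi)$ at $s\in\partial\cF$ if, after an orthogonal change of the horizontal variables,
\[
z(\Omega-s)\to W_\alpha\quad\text{and}\quad z(\cF-s)\to\cF_\infty\qquad\text{locally in measure as }z\to\infty .
\]
For $n=2$ this means that the wall has a one-sided tangent at the corner $s$.

\subsection{Steklov--Neumann eigenvalue problem}
Let $n=2$, let $\cF$ be an interval, and suppose that the wall is straight near both corners, with angles $\alpha,\beta\in(0,\pi)$. Hassannezhad and Laptev \cite[Theorem 1.1]{HL} proved that, for $\gamma\ge1$,
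\begin{equation}\label{HLbound}
R^\Omega_\gamma(z,\cD_N)\ge C_{2,\gamma}|\cF|z^{\gamma+1}+\frac1{2\pi}(\cot\alpha+\cot\beta)z^\gamma+O(z^{\gamma-1}),
\end{equation}
uniformly over all smaller containers with the same free surface. Our first theorem gives the optimal coefficient of $z^\gamma$.

\begin{thm}\label{planarbound}
Let $\tilde\Omega\subset\R^2$ be a container whose free surface $\cF$ is an interval and whose wall is straight near the corners, with angles $\alpha,\beta\in(0,\pi)$. There is a constant $c=c(\tilde\Omega)$ such that, for every container $\Omega\subset\tilde\Omega$ with free surface $\cF$, every $\gamma\ge1$ and every $z>0$,
\begin{equation}\label{newbound}
R^\Omega_\gamma(z,\cD_N)\ge C_{2,\gamma}|\cF|z^{\gamma+1}+\frac\pi8\Big(\frac1\alpha+\frac1\beta\Big)z^\gamma-c\gamma z^{\gamma-1}.
\end{equation}
For $\Omega=\tilde\Omega$ the reverse inequality holds with $-c$ replaced by $c$.
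\end{thm}

Since $\cot\alpha<1/\alpha$, the new coefficient exceeds the one in \eqref{HLbound} for every pair of angles, and it stays positive for obtuse ones. The last term cannot be dropped in general, because $R^\Omega_\gamma(z,\cD_N)=z^\gamma$ for $z\le\nu_2$. Unlike the remainder in \cite{HL}, our constant $c$ is not explicit.

Theorem \ref{planarbound} comes from a result on individual eigenvalues.

\begin{thm}\label{planarasym}
Let $\Omega\subset\R^2$ be a container whose free surface is an interval, with contact angles $\alpha,\beta\in(0,2\pi)$. Then
\begin{equation}\label{nuasym}
\nu_k|\cF|=\pi\Big(k-\frac12\Big)-\frac{\pi^2}8\Big(\frac1\alpha+\frac1\beta\Big)+r_k,\qquad r_k\to0 .
\end{equation}
If the wall is straight near the corners and $\alpha,\beta<\pi$, then $r_k=O(k^{-\pi/\max(\alpha,\beta)})$.
\end{thm}

Levitin, Parnovski, Polterovich and Sher \cite{LPPS} proved \eqref{nuasym} for simply connected containers whose walls are $C^1$ near the corners, when $\alpha,\beta<\pi/2$. They allow right angles under a local John condition. Their remainder for straight walls is $O(k^{1-\pi/(2\max(\alpha,\beta))})$, and they conjectured that \eqref{nuasym} holds for all angles up to $\pi$ \cite[Remark 1.9]{LPPS}. In the appendix of \cite{HL}, Ferrulli and Lagac\'e deduced two-term asymptotics of the Riesz means under the hypotheses of \cite{LPPS}. Recently Galkowski, Malagutti and Wang \cite{GMW} treated the pure Steklov problem on curvilinear polygons with arbitrary angles. For a mirror-symmetric polygon their theorem describes the union of the spectra of two mixed problems. Our phase and exponent correspond to theirs at the doubled angle, where they lose an arbitrarily small power.

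We turn to arbitrary dimension. Define probability measures $\varpi_n$ on $[0,\infty)$ by
\[
\varpi_2=\delta_0,\qquad d\varpi_n(\tau)=\frac{2^{n-2}}{\pi\,\Gamma(n-2)}\Big|\Gamma\Big(\frac{n-2}2+i\tau\Big)\Big|^2d\tau\quad(n\ge3),
\]
and put
\begin{equation}\label{kappa}
\kappa_n^D(\alpha)=-\frac14\int\frac{\tanh(\pi\tau/2)}{\tanh(\alpha\tau)}\,d\varpi_n(\tau),\qquad
\kappa_n^N(\alpha)=\kappa_n^D(\alpha)+\frac12\int\frac{\sinh(\pi\tau)}{\sinh(2\alpha\tau)}\,d\varpi_n(\tau).
\end{equation}
In particular $\kappa_2^N(\alpha)=-\kappa_2^D(\alpha)=\pi/(8\alpha)$.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be a container with a contact angle $\alpha(s)$ at almost every $s\in\partial\cF$. Then for every $\gamma>0$, as $z\to\infty$,
\begin{equation}\label{twoterm}
R_\gamma^\Omega(z,\cD_N)=C_{n,\gamma}|\cF|z^{n+\gamma-1}+C_{n-1,\gamma}\,z^{n+\gamma-2}\int_{\partial\cF}\kappa_n^N(\alpha(s))\,ds+o(z^{n+\gamma-2}).
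\end{equation}
Here $ds$ is the $(n-2)$-dimensional Hausdorff measure.
\end{thm}

By domain monotonicity, the right-hand side of \eqref{twoterm} is a lower bound for all smaller containers with the same free surface, with a uniform remainder. Under the John condition $\Omega\subset\cF\times(-\infty,0)$, the correction to the leading term of $R_1$ in \cite[Theorem 1.3]{HL} is bounded in $z$. By the next corollary the true correction has order $z^{n-1}$. The corollary also shows that for $n\ge4$ the John condition cannot simply be omitted there.

\begin{cor}\label{signs}
We have $\kappa_n^N(\alpha)\ge\frac14$ for $\alpha\le\frac\pi2$. If $n=2$ or $3$, then $\kappa_n^N>0$ on $(0,\pi)$. If $n\ge4$, then $\kappa_n^N(\pi)<0$, and there are containers in the lower half-space for which $R^\Omega_\gamma(z,\cD_N)<C_{n,\gamma}|\cF|z^{n+\gamma-1}$ for each $\gamma>0$ and all large $z$.
\end{cor}

For $n\ge3$ the closest earlier results are the following. Ivrii \cite{Iv} studied the pure Steklov problem on manifolds with smooth edges, and expressed the edge coefficient through the spectral function of a model operator. Two-term laws for the counting function are known for the Steklov problem on cuboids \cite{GLPS} and, by recent work of Park \cite{Pa}, on the regular tetrahedron. Park also computed the three-dimensional edge coefficient, which is $\pi^{-1}(\kappa_3^N(\alpha/2)+\kappa_3^D(\alpha/2))$ for a dihedral angle $\alpha$. For sloshing, Mayrand, Sen\'ecal and St-Amant \cite{MSS} found the second term for a triangular prism with angles $\pi/4$, and a lower bound for angles $\pi/(2q)$, $q\in\mathbb N$. Our value $\kappa_3^N(\pi/4)=\frac14+\frac1{\sqrt2}$ agrees with their formula.

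The model for Theorem \ref{main} is the theorem of Frank and Larson \cite{FL} for the Laplacian on Lipschitz domains, which builds on Brown's heat trace asymptotics \cite{Br}. We follow them in applying a Fourier Tauberian argument to the pointwise spectral function. Since our operators are nonlocal, we replace finite speed of propagation by an estimate of the heat kernel at complex times (Lemma \ref{complex}).

\subsection{Steklov--Dirichlet eigenvalue problem}
The three theorems have the following counterparts.

\begin{thm}\label{dirichlet}
\textup{(a)} Under the assumptions of Theorem \ref{planarbound},
\[
R^\Omega_\gamma(z,\cD_D)\le C_{2,\gamma}|\cF|z^{\gamma+1}-\frac\pi8\Big(\frac1\alpha+\frac1\beta\Big)z^\gamma+c\gamma z^{\gamma-1}.
\]
For $\Omega=\tilde\Omega$ the reverse inequality holds with $c$ replaced by $-c$.

\textup{(b)} Theorem \ref{planarasym} holds for $\eta_k$, with $-\pi^2/8$ replaced by $+\pi^2/8$.

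\textup{(c)} Theorem \ref{main} holds for $\cD_D$, with $\kappa_n^N$ replaced by $\kappa_n^D<0$.
\end{thm}

Open Question 1.8 of \cite{HL} asks for an upper bound with a negative second term that depends only on the angles. Taken literally for all $z>0$, such a bound fails, because its right-hand side is negative for small $z$. Theorem \ref{dirichlet} gives it for large $z$ in every dimension and identifies the sharp constant. The angle $\pi$ corresponds to the fractional Laplacian $(-\Delta)^{1/2}$ on $\cF$, for which see \cite{KKMS,FG}.

We do not treat the order $\gamma=0$ when $n\ge3$. For a vertical cylinder that case is Weyl's two-term conjecture for the Laplacian on $\cF$.

\begin{open}
Does \eqref{twoterm} hold for the counting function if $\cF$ and $\cB$ are smooth and the periodic billiard trajectories in $\cF$ have measure zero?
\end{open}

Section \ref{sec2} establishes the two-term expansion with a coefficient defined by the wedge. Section \ref{sec3} contains the planar results and evaluates this coefficient for $n=2$. The appendix evaluates it for $n\ge3$.

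\section{Riesz means on Lipschitz containers}\label{sec2}
From now on we treat both problems together. We put $\sigma=1$ for \eqref{slosh} and $\sigma=-1$ for \eqref{dir}, and write $\cD$, $\nu_j$, $R_\gamma$, $\kappa_n$ in either case. We also set $d=n-1$ and $m=n-2$.

Let $V$ be $H^1(\Omega)$ if $\sigma=1$, and the subspace of functions vanishing on $\cB$ if $\sigma=-1$. We use the norm $\|u\|_V^2=\int_\Omega|\nabla u|^2+\int_\cF|u|^2$, and let $V_0=\{u\in V:u|_\cF=0\}$. The quadratic form of $\cD$ is
\[
q[f]=\min\Big\{\int_\Omega|\nabla u|^2:\ u\in V,\ u|_\cF=f\Big\}.
\]
Choose real eigenfunctions $u_j\in V$ whose traces $\varphi_j$ are an orthonormal basis of $L^2(\cF)$. Then the functions $(1+\nu_j)^{-1/2}u_j$ are an orthonormal basis of $V\ominus V_0$.

We use two standard facts. The first is domain monotonicity \cite{BKPS}, which follows by restricting test functions or extending them by zero. If $\Omega\subset\tilde\Omega$ have the same free surface, then
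\begin{equation}\label{mono}
\sigma\nu_k(\Omega)\le\sigma\nu_k(\tilde\Omega)\qquad\text{for all }k.
\end{equation}
The second concerns the kernel $p(w;x,y)$ of $e^{-w\cD}$. The form $q$ is Markovian, and the trace theorem $H^1(\Omega)\to H^{1/2}(\cF)$ gives the Nash inequality $\|f\|_2^{2+2/d}\le C(q[f]+\|f\|_2^2)\|f\|_1^{2/d}$. By Nash's argument \cite{CKS},
\begin{equation}\label{nash}
0\le p(w;x,y)\le Cw^{-d},\qquad 0<w\le1 .
\end{equation}

For $x\in\cF$ let $\fm_x=\sum_j\varphi_j(x)^2\delta_{\nu_j}$. Define $\fm^0$ by $\int f\,d\fm^0=(2\pi)^{-d}\int_{\R^d}f(|\xi|)\,d\xi$. Its Laplace transform is $c_dw^{-d}$, where $c_d=\Gamma(\frac{d+1}2)\pi^{-(d+1)/2}$. Fix $\gamma\in(0,1)$ and put
\[
E(x,z)=z^{-d-\gamma}\int(z-\nu)_+^\gamma\,d\fm_x(\nu)-C_{n,\gamma}.
\]
Then
\begin{equation}\label{RE}
R_\gamma(z)-C_{n,\gamma}|\cF|z^{d+\gamma}=z^{d+\gamma}\int_\cF E(x,z)\,dx .
\end{equation}

\subsection{The spectral function away from the waterline}
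We call $\delta>0$ \emph{admissible} at $x\in\cF$ if the lower half of the ball $B(x,\delta)$ lies in $\Omega$ and its flat face lies in $\cF$.

\begin{lem}\label{complex}
If $\delta=1$ is admissible at $x$, then
\[
|p(w;x,x)-c_dw^{-d}|\le C|w|\qquad\text{for }\re w>0,\ |w|\le1/3,
\]
where $C$ depends only on $n$.
\end{lem}

\begin{proof}
Take $x=0$. Let $P(y',w)=c_dw(w^2+|y'|^2)^{-(d+1)/2}$ be the Poisson kernel. Let $\chi$ be a smooth radial function, equal to $1$ for $|y|\le1/2$ and to $0$ for $|y|\ge3/4$. For $\re w>0$ put
\[
U_w(y)=\chi(y)P(y',w-y_n)
\]
in the lower half-ball, and $U_w=0$ in the rest of $\Omega$. Then $U_w\in V$. Since $\chi$ is radial, $\partial_{y_n}U_w=-\partial_wU_w$ on $\cF$. The function $G_w=\Delta U_w$ is supported in $|y|\ge1/2$. The zeros $w=y_n\pm i|y'|$ of $(w-y_n)^2+|y'|^2$ have modulus $|y|$. Hence, on $|y|\ge1/2$, both $U_w$ and $G_w$ continue holomorphically to the whole disc $|w|<1/2$, and they are uniformly bounded for $|w|\le2/5$.

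Put $a_j(w)=\int_\cF U_w\varphi_j$ and $g_j(w)=\int_\Omega G_wu_j$. Green's formula gives $a_j'+\nu_ja_j=-g_j$, and $a_j(0+)=\varphi_j(0)$. Therefore
\begin{equation}\label{duhamel}
e_j(w):=e^{-w\nu_j}\varphi_j(0)=a_j(w)+b_j(w),\qquad b_j(w):=\int_0^we^{-(w-s)\nu_j}g_j(s)\,ds,
\end{equation}
the integral being taken along the segment.

By the Poincar\'e inequality in the half-ball, the functional $u\mapsto\int G_su$ has norm at most $C$ on $V$ for $|s|\le2/5$. Let $\rho_j=\sup_{|s|\le1/3}(|g_j(s)|+|g_j'(s)|)$. Bessel's inequality and Cauchy's formula give $\sum_j\rho_j^2/(1+\nu_j)\le C$. Estimating $b_j$ directly, or after one integration by parts, we get
\begin{equation}\label{bj}
|b_j(w)|\le C\rho_j\min\{|w|,(1+\nu_j)^{-1}\},\qquad \re w>0,\ |w|\le1/3 .
\end{equation}
In particular $\sum_j|b_j(w)|^2\le C|w|$.

We claim that
\begin{equation}\label{cross}
\Big|\sum_jg_j(s)e_j(w)\Big|\le C,\qquad |s|,|w|\le1/3,\ \re w>0 .
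\end{equation}
The sum $\sum g_j(s)b_j(w)$ is bounded by \eqref{bj}. Next, $\sum a_j(w)u_j=U_w-Z$, where $Z$ is the projection of $U_w$ onto $V_0$. For $v\in V_0$ we have $\int\nabla U_w\cdot\nabla v=-\int G_wv$, so $\|Z\|_V\le C$. Thus $\sum g_j(s)a_j(w)=\int G_s(U_w-Z)$ is bounded as well. This proves \eqref{cross}.

Now let $|w|\le1/6$. By \eqref{duhamel},
\[
p(2w;0,0)=\sum_je_j(w)^2=\sum_ja_j(w)^2+2\int_0^w\sum_jg_j(s)e_j(2w-s)\,ds-\sum_jb_j(w)^2 .
\]
The last two terms are $O(|w|)$. By Parseval's identity and the semigroup property of $P$, the first term equals
\[
\int_{\R^d}\chi^2P(y',w)^2\,dy'=P(0,2w)-\int_{\R^d}(1-\chi^2)P(y',w)^2\,dy'=c_d(2w)^{-d}+O(|w|^2).\qedhere
\]
\end{proof}

\begin{lem}\label{taub}
If $\delta$ is admissible at $x$ and $z\delta\ge1$, then $|E(x,z)|\le C(z\delta)^{-1-\gamma}$, where $C$ depends only on $n$ and $\gamma$.
\end{lem}

\begin{proof}
By scaling we may take $\delta=1$. For $1\le z\le6$ the claim follows from Lemma \ref{complex} with $w=1/6$. Let $z>6$, and put $w=1/z+it$ and $d\lambda=e^{-\nu/z}d(\fm_x-\fm^0)$. Lemma \ref{complex} says that $|\hat\lambda(t)|\le C|w|$ for $|t|\le1/6$.

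Choose a Schwartz function $\rho\ge0$ with $\rho\ge1$ on $[-1,1]$ and $\hat\rho$ supported in $(-\frac16,\frac16)$. Then $|\rho*\lambda|\le C$. The density of $e^{-\nu/z}\fm^0$ is at most $Cz^{d-1}$, and $\fm_x\ge0$. It follows that
\begin{equation}\label{window}
|\lambda|([s-1,s+1])\le Cz^{d-1}\qquad\text{for all }s\in\R .
\end{equation}
Into the formula
\[
(z-\nu)_+^\gamma=e^{1-\nu/z}\,\frac{\Gamma(\gamma+1)}{2\pi}\int_\R w^{-1-\gamma}e^{it(z-\nu)}\,dt
\]
insert $1=\psi(t)+(1-\psi(t))$, where $\psi\in C_c^\infty(-\frac16,\frac16)$ equals $1$ near $0$. Then integrate against $\fm_x-\fm^0$. The part with $\psi$ is at most $C\int_{|t|\le1/6}|w|^{-\gamma}dt\le C$. In the other part the $t$-integral is $O((1+|z-\nu|)^{-2})$, by two integrations by parts. By \eqref{window} this part is $O(z^{d-1})$. Dividing by $z^{d+\gamma}$ gives the claim.
\end{proof}

Let $x\in\cF$ and $y\in\cB$ lie in one Lipschitz chart. They are joined in $\partial\Omega$ by a curve of length at most $C|x-y|$, and this curve meets $\partial\cF$. So a fixed multiple of $\dist(x,\partial\cF)$ is admissible at $x$. Together with \eqref{nash}, Lemma \ref{taub} therefore gives
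\begin{equation}\label{dom}
|E(x,z)|\le C\big(1+z\dist(x,\partial\cF)\big)^{-1-\gamma},\qquad x\in\cF,\ z\ge1 .
\end{equation}

\subsection{The spectral function near the waterline}
On $W_\alpha$ we define $V$, the form $q_\alpha$ and the operator $\cD_\alpha$ as above, using functions $u\in H^1_{\rm loc}(\overline{W_\alpha})$ with $\|u\|_V<\infty$. The Poincar\'e inequality on circular arcs gives $u/(1+|x|)\in L^2(W_\alpha)$. Hence restrictions of functions in $C_c^\infty(\R^n)$, vanishing near the wall if $\sigma=-1$, are dense in $V$.

The operator $\cD_{\pi/2}$ is the square root of the Neumann or Dirichlet Laplacian on the half-space $\cF_\infty$. Stretching the angular variable gives
\begin{equation}\label{stretch}
q_\alpha\le\max(\alpha/\alpha',\alpha'/\alpha)\,q_{\alpha'} .
\end{equation}
So the Nash inequality and \eqref{nash} hold on $W_\alpha$, locally uniformly in $\alpha$. The heat kernel of $\cD_\alpha$ is continuous in $\cF_\infty\times\cF_\infty$, by the first step of the next proof. Its diagonal at $x_1=t$ is the Laplace transform of a positive measure $\fm_{\alpha,t}$. Put
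\[
E_\alpha(t)=\int(1-\nu)_+^\gamma\,d\fm_{\alpha,t}(\nu)-C_{n,\gamma}.
\]

\begin{lem}\label{blowup}
Suppose that $\Omega$ has contact angle $\alpha$ at $s$. If $x\in\cF_\infty$ and $x_1=t$, then $E(s+x/z,z)\to E_\alpha(t)$ as $z\to\infty$. Moreover, $E_\alpha(t)$ is continuous in $\alpha$, and $|E_\alpha(t)|\le C(1+t)^{-1-\gamma}$ locally uniformly in $\alpha$.
\end{lem}

\begin{proof}
Let $\Omega_z=z(\Omega-s)$. Denote its free surface, operator and heat kernel by $\cF_z$, $\cD_z$ and $p_z$. By the continuity theorem for Laplace transforms, it suffices to show that $p_z(2w;x,x)$ converges to the corresponding value for $W_\alpha$, for every $w>0$.

Let $\|h\|_2\le1$ and $v=e^{-w\cD_z}h$. By \eqref{nash} and scaling, $v$ and $\cD_zv$ are bounded in $L^\infty$, uniformly for large $z$. So the harmonic extension of $v$ has bounded energy and bounded Neumann data in a fixed half-ball about $x$. It is therefore uniformly H\"older continuous near $x$. This means that the maps $y\mapsto p_z(w;y,\cdot)\in L^2$ are equicontinuous near $x$. Hence $p_z(2w;x,x)=\|p_z(w;x,\cdot)\|_2^2$ is approximated, uniformly in $z$, by $\la e^{-2w\cD_z}\rho,\rho\ra$, where $\rho\in C_c(\cF_\infty)$ is a mollifier at $x$. The same is true on $W_\alpha$. By the continuity theorem for Stieltjes transforms, it remains to prove that
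\begin{equation}\label{res}
\la(\cD_z+\lambda)^{-1}\rho,\rho\ra\to\la(\cD_\alpha+\lambda)^{-1}\rho,\rho\ra\qquad\text{for all }\lambda>0 .
\end{equation}

The left-hand side is $\int\rho u_z$, where $u_z\in V(\Omega_z)$ solves
\[
\int_{\Omega_z}\nabla u_z\cdot\nabla v+\lambda\int_{\cF_z}u_zv=\int_{\cF_z}\rho v\qquad\text{for all }v\in V(\Omega_z).
\]
The norms $\|u_z\|_V$ are bounded. On bounded sets $\partial\Omega_z$ is a graph with a fixed Lipschitz constant. By the Arzel\`a--Ascoli theorem these graphs converge locally uniformly to $\partial W_\alpha$. Flatten them. Along a subsequence, the $u_z$ then converge weakly in $H^1_{\rm loc}$ up to the boundary, and their traces converge in $L^2_{\rm loc}$. The limit $u$ has finite $V$-norm on $W_\alpha$, and it vanishes on the wall if $\sigma=-1$.

Each test function in the dense class described above belongs to $V(\Omega_z)$ for large $z$. So $u$ solves the same equation on $W_\alpha$. That equation has a unique solution, and \eqref{res} follows.

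By \eqref{stretch}, the right-hand side of \eqref{res} is continuous in $\alpha$. The same approximation by mollifiers then shows that $E_\alpha(t)$ is continuous in $\alpha$. The bound on $E_\alpha(t)$ follows from \eqref{nash} for $t\le1$. For large $t$ it follows by passing to the limit in Lemma \ref{taub}, whose constant does not depend on the container.
\end{proof}

For $f\in C_c^\infty([0,\infty))$ put
\[
I_\alpha[f]=\int_0^\infty\Big(\int f\,d(\fm_{\alpha,t}-\fm^0)\Big)dt,\qquad J[f]=(2\pi)^{-m}\int_{\R^m}f(|\xi|)\,d\xi,
\]
with $J[f]=f(0)$ if $m=0$. The following is the general form of Theorems \ref{main} and \ref{dirichlet}(c).

\begin{thm}\label{general}
There is a continuous function $k_n$ on $(0,2\pi)$, with $k_n(\pi/2)=\sigma/4$, such that $I_\alpha[f]=k_n(\alpha)J[f]$ for all such $f$. Under the assumptions of Theorem \ref{main}, for every $\gamma>0$,
\[
R_\gamma(z)=C_{n,\gamma}|\cF|z^{d+\gamma}+C_{n-1,\gamma}\,z^{m+\gamma}\int_{\partial\cF}k_n(\alpha(s))\,ds+o(z^{m+\gamma}).
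\]
\end{thm}

\begin{proof}
Let $\gamma\in(0,1)$, and define $k_n(\alpha)$ by $\int_0^\infty E_\alpha(t)\,dt=C_{n-1,\gamma}k_n(\alpha)$. It is continuous by Lemma \ref{blowup} and dominated convergence.

Dilation invariance of the wedge gives $\int f(\nu/s)\,d\fm_{\alpha,t}=s^d\int f\,d\fm_{\alpha,st}$. Hence $I_\alpha[f]=k_n(\alpha)J[f]$ for $f(\nu)=(s-\nu)_+^\gamma$ and every $s>0$. Any $f\in C_c^\infty([0,\infty))$ equals $\int(s-\nu)_+^\gamma h(s)\,ds$, where $h(s)=\mathrm{const}\cdot\int_s^\infty(r-s)^{-\gamma}f''(r)\,dr$ is bounded and compactly supported. By Fubini's theorem the identity holds for $f$. In particular $k_n$ does not depend on $\gamma$. For $\alpha=\pi/2$ the method of images gives
\[
\int f\,d(\fm_{\pi/2,t}-\fm^0)=\sigma(2\pi)^{-d}\int_{\R^d}f(|\xi|)\cos(2t\xi_1)\,d\xi ,
\]
so $k_n(\pi/2)=\sigma/4$ by Fourier inversion.

By \eqref{RE}, we must find the limit of $z\int_\cF E(x,z)\,dx$. Use a partition of unity on $\overline\cF$. A piece supported away from $\partial\cF$ contributes $O(z^{-\gamma})$, by \eqref{dom}. In a chart where $\cF$ is the region above the graph of a Lipschitz function $\phi$, substitute $x=(y,\phi(y)+t/z)$. By \eqref{dom}, the integrand is dominated by $C(1+t)^{-1-\gamma}$. By Lemma \ref{blowup}, for almost every $y$,
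\[
E(x,z)\to E_{\alpha(s)}\big(t/\sqrt{1+|\nabla\phi(y)|^2}\big),\qquad s=(y,\phi(y)).
\]
Since $ds=\sqrt{1+|\nabla\phi|^2}\,dy$, the limit is $\int_{\partial\cF}\int_0^\infty E_{\alpha(s)}(t)\,dt\,ds$. This proves the expansion for $\gamma<1$. Larger orders follow from the Riesz iteration
\begin{equation}\label{iter}
R_{\gamma+\rho}(z)=\frac{\Gamma(\gamma+\rho+1)}{\Gamma(\gamma+1)\Gamma(\rho)}\int_0^z(z-t)^{\rho-1}R_\gamma(t)\,dt,\qquad\rho>0 .\qedhere
\end{equation}
\end{proof}

To obtain Theorems \ref{main} and \ref{dirichlet}(c), it remains to show that $k_n=\kappa_n$.

\section{Mixed Steklov problems on domains in $\R^2$}\label{sec3}
As in \cite{LPPS}, we build quasimodes from solutions in a sector. Their completeness and the numbering of the eigenvalues will follow from Theorem \ref{general}. We use coordinates $(x,y)$ and polar coordinates $(r,\theta)$, and put
\[
\mu=\mu_\alpha=\frac\pi{2\alpha},\qquad \Theta_\alpha=\frac\pi4(1-\sigma\mu_\alpha).
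\]

\begin{lem}\label{beach}
For every $\alpha\in(0,2\pi)$ there is a bounded harmonic function $\phi_\alpha$ in $S_\alpha$ with the following properties. It satisfies $\partial_y\phi_\alpha=\phi_\alpha$ on $\theta=0$, and the Neumann or Dirichlet condition on $\theta=-\alpha$. At the vertex, $\nabla\phi_\alpha=o(1/r)$. Finally,
\[
\phi_\alpha=\zeta(\theta)e^y\cos(x-\Theta_\alpha)+R,\qquad|\nabla^jR|\le C_jr^{-\mu-j}\quad(r\ge1,\ j\ge0),
\]
where $\zeta$ is a smooth cutoff which equals $1$ near $0$ and is supported in $\theta>-\min(\alpha,\pi/2)/2$.
\end{lem}

\begin{proof}
For $\alpha\le\pi/2$ this is \cite[Theorem 2.1]{LPPS}, based on work of Peters \cite{Pe}. The statement there has $\zeta=1$, which changes $R$ by an exponentially small term. For $\alpha>\pi/2$ we use a contour integral of the same kind; compare \cite{KKMS} for $\alpha=\pi$.

Put $\vartheta=\frac{3\pi}2-\alpha\in(-\frac\pi2,\pi)$ and $\omega(t)=\arg(1+e^{-t+i\vartheta})$. Then $\omega(t)+\omega(-t)=\vartheta$, and $\omega$ decays exponentially, with all derivatives, as $t\to+\infty$. Let $h$ be holomorphic in the strip $|\im t|<\alpha$ and real on $\R$, with $\im h$ bounded and equal to $\pm\omega$ on $\R\pm i\alpha$. Then $h(t)=O(1)$ as $\re t\to+\infty$, and $h(t)=\vartheta t/\alpha+O(1)$ as $\re t\to-\infty$. By uniqueness for the Dirichlet problem in the strip, $\im h(t)+\im h(-\bar t)=(\vartheta/\alpha)\im t$. Note that $\vartheta/\alpha=3\mu-1$.

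Let $\ell=2\mu$ if $\sigma=1$, and $\ell=\mu$ if $\sigma=-1$. Put $G(s)=s^{-\ell}e^{h(\log s)}$ for $|\arg s|\le\alpha$. Then $G(s)=O(|s|^{\mu-1})$ at $0$ and $G(s)=O(|s|^{-\mu})$ at infinity. Also
\[
\arg G(i)=-\frac{\pi\ell}2+\frac\pi4(3\mu-1)=\Theta_\alpha-\frac\pi2 .
\]
For $X=re^{i\theta}\in\overline{S_\alpha}\setminus\{0\}$ choose $\psi\in[0,\alpha]\setminus\{\frac\pi2\}$ with $|\psi+\theta|\le\frac\pi4$, and put
\[
f(X)=\int_0^{e^{i\psi}\infty}\frac{G(s)}{s-i}\,e^{-Xs}\,ds-2\pi i\,G(i)\,e^{-iX}\,\mathbf 1_{\{\psi<\pi/2\}} .
\]
By the residue theorem $f$ does not depend on $\psi$, so it is holomorphic. It is bounded, and $f'=o(1/r)$ at $0$. The $j$-th derivative of the integral is $O(r^{-\mu-j})$ at infinity.

On $\theta=0$ take $\psi=0$. Then $if'-f=-i\int_0^\infty G(s)e^{-Xs}ds$ is purely imaginary, which says that $\partial_y\re f=\re f$. On $\theta=-\alpha$ take $\psi=\alpha$ and $s=te^{i\alpha}$. The integrand becomes $G(s)e^{-rt}dt/(t+e^{i\vartheta})$, which has the constant argument $-\ell\alpha$. So $f$ is real on the wall if $\sigma=1$, and purely imaginary there if $\sigma=-1$. The function $\phi_\alpha=-\re f/(2\pi|G(i)|)$ has all the required properties.
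\end{proof}

Green's formula shows that $\phi_\alpha$ has finite energy near the vertex.

\begin{proof}[\bf Proof of Theorems \ref{planarasym} and \ref{dirichlet}(b)]
Let $\cF=(0,L)\times\{0\}$, with corners $P=(0,0)$ and $Q=(L,0)$. Put
\[
a=\frac\pi8\Big(\frac1\alpha+\frac1\beta\Big),\qquad\lambda_k=\frac\pi L\Big(k-\frac12-\sigma a\Big),\qquad\mu_0=\min(\mu_\alpha,\mu_\beta)>\frac14 .
\]
In Steps 1--4 we assume that $\Omega$ coincides with a sector in the discs of radius $\delta<L/2$ about $P$ and $Q$.

\emph{Step 1: quasimodes.} Let $\lambda=\lambda_k$ with $k$ large, and let $\Pi=e^{\lambda y}\cos(\lambda x-\Theta_\alpha)$. We have $\lambda L-\Theta_\alpha-\Theta_\beta=\pi(k-1)$. Hence the functions
\[
\phi_P=\phi_\alpha(\lambda x,\lambda y),\qquad\phi_Q=(-1)^{k-1}\phi_\beta(\lambda(L-x),\lambda y)
\]
have the same plane wave part $\Pi$.

Let $\chi_P,\chi_Q$ be radial cutoffs, supported in the discs of radius $\delta$ and equal to $1$ in those of radius $\delta/2$. Let $\psi\in C^\infty(\overline\Omega)$ equal $1$ near the segment $[\delta/4,L-\delta/4]\times\{0\}$ and vanish outside a small neighbourhood of it. Define
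\[
v=\psi\Pi+\chi_P(\phi_P-\psi\Pi)+\chi_Q(\phi_Q-\psi\Pi).
\]
This function satisfies both boundary conditions exactly, and $\int_\cF v^2\to L/2$ as $k\to\infty$. By Lemma \ref{beach}, on the two annuli where the cutoffs vary, $v-\psi\Pi$ is $O(\lambda^{-\mu_0})$ in every $C^j$ norm. The function $h=-\Delta v$ vanishes in the discs of radius $\delta/2$ and is exponentially small outside the annuli. Moreover $\|h\|_{C^j}\le C_j\lambda^{-\mu_0}$.

Let $Z\in V_0$ solve $\int\nabla Z\cdot\nabla u=\int hu$ for all $u\in V_0$. Then $\|Z\|_{H^1}\le C\lambda^{-\mu_0}$. Put $g=-\partial_yZ|_\cF$. Separation of variables near $P$ gives $|g|\le C\lambda^{-\mu_0}r^{\mu_\alpha-1}$, and similarly near $Q$. On the rest of $\cF$ we use odd reflection and the interior $H^2$ estimate. We obtain
\begin{equation}\label{gnorm}
\|g\|_{L^{4/3}(\cF)}\le C\lambda^{-\mu_0},\qquad\text{and}\qquad\|g\|_{L^2(\cF)}\le C\lambda^{-\mu_0}\quad\text{if }\alpha,\beta<\pi .
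\end{equation}
By Green's formula,
\begin{equation}\label{quasi}
\int_\Omega\nabla(v-Z)\cdot\nabla u-\lambda\int_\cF vu=\int_\cF gu\qquad\text{for all }u\in V .
\end{equation}
Thus $(\nu_j-\lambda)c_j=g_j$, where $c_j=\int_\cF v\varphi_j$ and $g_j=\int_\cF g\varphi_j$.

\emph{Step 2: an eigenvalue near each $\lambda_k$.} Interpolation in \eqref{nash} gives $\|e^{-w\cD}\|_{L^{4/3}\to L^2}\le C(1+w^{-1/4})$ for all $w>0$. Hence
\[
\sum_j\Big(\frac{\nu_j-\lambda}{\nu_j+\lambda}\Big)^2c_j^2=\|(\cD+\lambda)^{-1}g\|_2^2\le C\lambda^{-3/2-2\mu_0}.
\]
So for each large $k$ there is an index $j(k)$ with $|\nu_{j(k)}-\lambda_k|\le Ck^{1/4-\mu_0}$. This bound tends to $0$.

\emph{Step 3: numbering.} The $\lambda_k$ are equally spaced, so $j(k)$ is strictly increasing for large $k$. Hence the integer $j(k)-k$ is eventually nondecreasing, and it has a limit $M\le\infty$. Direct summation gives
\begin{equation}\label{model}
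\sum_{k\ge1}(z-\lambda_k)_+=\frac L{2\pi}z^2+\sigma az+O(1),\qquad z>0 .
\end{equation}
If $M=\infty$, then $\nu_{k+M'}\le\lambda_k+o(1)$ for every integer $M'$. This forces $(R_1(z)-\frac L{2\pi}z^2)/z\to\infty$, which contradicts Theorem \ref{general}. So $M$ is finite and $\nu_{k+M}=\lambda_k+o(1)$. Comparing \eqref{model} with Theorem \ref{general}, we find
\[
k_2(\alpha)+k_2(\beta)=\sigma a+M .
\]
Apply this to containers with $\beta=\alpha$. The function $2k_2(\alpha)-\sigma\pi/(4\alpha)$ is then integer-valued. It is also continuous, and it vanishes at $\pi/2$. Therefore
\begin{equation}\label{k2}
k_2(\alpha)=\frac{\sigma\pi}{8\alpha}=\kappa_2(\alpha)\qquad\text{for all }\alpha\in(0,2\pi).
\end{equation}
Consequently $M=0$ for every container with straight walls near the corners, that is, $\nu_k-\lambda_k\to0$.

\emph{Step 4: the rate.} Let $\alpha,\beta<\pi$. We use the Kato--Temple argument. By Step 3, $|\nu_j-\lambda_k|\ge\pi/(2L)$ for $j\ne k$ and $k$ large. By \eqref{gnorm}, $\sum_{j\ne k}c_j^2\to0$, so $c_k^2\to L/2$. Also
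\[
(\nu_k-\lambda)c_k^2=\int_\cF gv-\sum_{j\ne k}\frac{g_j^2}{\nu_j-\lambda}=\int_\cF gv+O(\lambda^{-2\mu_0}).
\]
Take $u=v-Z$ in \eqref{quasi} and use $\int\nabla(v-Z)\cdot\nabla Z=0$. This gives
\[
\int_\cF gv=\int_\Omega h(v-Z)=\int_\Omega h(v-\psi\Pi)-\int_\Omega hZ+\int_\Omega h\psi\Pi .
\]
The first two integrals on the right are $O(\lambda^{-2\mu_0})$. The third is $O(\lambda^{-N})$ for every $N$, by repeated integration by parts in $x$. Hence $\nu_k-\lambda_k=O(k^{-2\mu_0})$, and $2\mu_0=\pi/\max(\alpha,\beta)$.

\emph{Step 5: general walls.} Near a corner, $\Omega$ is the region below the graph of a Lipschitz function $\phi$, and the wall corresponds to $t<0$. By assumption, $\phi(t)=bt+o(t)$ as $t\uparrow0$. Given $\varepsilon>0$, replace $\phi$ for $t<0$ by
\[
\phi+\chi\cdot(bt\pm\varepsilon|t|-\phi),
\]
where the cutoff $0\le\chi\le1$ equals $1$ near $0$ and is supported where $|\phi-bt|\le\varepsilon|t|$. Doing this at both corners gives containers $\Omega_-\subset\Omega\subset\Omega_+$ with the same free surface. Their walls are straight near the corners, and their angles tend to $\alpha,\beta$ as $\varepsilon\to0$. Now \eqref{mono} and Step 3 give $\nu_k-\lambda_k\to0$ for $\Omega$.
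\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{planarbound} and \ref{dirichlet}(a)]
Since $\pi/\max(\alpha,\beta)>1$, the series $\sum_k|\nu_k(\tilde\Omega)-\lambda_k|$ converges. By \eqref{model},
\[
\Big|R_1^{\tilde\Omega}(z)-\frac L{2\pi}z^2-\sigma az\Big|\le c\qquad\text{for all }z>0 .
\]
For $\gamma>1$ the iteration \eqref{iter} turns this into
\[
\big|R_\gamma^{\tilde\Omega}(z)-C_{2,\gamma}Lz^{\gamma+1}-\sigma az^\gamma\big|\le c\gamma z^{\gamma-1}.
\]
Finally, $\sigma R_\gamma^\Omega\ge\sigma R_\gamma^{\tilde\Omega}$ by \eqref{mono}.
\end{proof}

\section{Appendix: The second coefficient for $n\ge3$}
Let $\Lambda_\alpha$ be the operator in $L^2(0,\infty)$ defined like $\cD_\alpha$, but from the energy $\int_{S_\alpha}(|\nabla u|^2+|u|^2)$. Take the Fourier transform along the edge of $W_\alpha$. The fibre of $\cD_\alpha$ at frequency $\xi\in\R^m$ is equivalent, by a dilation, to $|\xi|\Lambda_\alpha$.

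We show that $k_n(\alpha)-\sigma/4=\Tr(\Lambda_\alpha^{-m}-\Lambda_{\pi/2}^{-m})$. For $m=1$, this reduction and the evaluation of the trace by the Kontorovich--Lebedev transform appear in \cite[Section 3]{Pa}, for the two-sided wedge. For general $m$ we compute the spectral shift function.

Let $\cH$ be the even ($\sigma=1$) or odd ($\sigma=-1$) subspace of $L^2(\R,dy)$. Put
\[
g(y)=\sech y,\qquad b(\tau)=\frac{\tanh(\pi\tau/2)}{\tanh(\alpha\tau)},\qquad B=b(-i\partial_y)^\sigma-I .
\]
The symbol $b^\sigma-1$ of $B$ is even, smooth and exponentially decaying. It has constant sign and is monotone in $\alpha$.

\begin{lem}\label{KL}
The operator $\Lambda_\alpha^{-1}$ is equivalent to $T_\alpha=g+g^{1/2}Bg^{1/2}$ in $\cH$, by a unitary map independent of $\alpha$. Moreover,
\begin{equation}\label{ktrace}
k_n(\alpha)=\frac\sigma4+\Tr(T_\alpha^m-g^m),
\end{equation}
and the right-hand side is real-analytic in $\alpha>0$.
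\end{lem}

\begin{proof}
In polar coordinates the energy is $\int_{-\alpha}^0(\|\partial_\theta u\|^2+\la Au,u\ra)\,d\theta$. Here the norm is that of $L^2(dr/r)$ and $A=-(r\partial_r)^2+r^2$. The Kontorovich--Lebedev transform $f\mapsto\int fK_{i\tau}\,dr/r$ is unitary onto $L^2(\frac2{\pi^2}\tau\sinh(\pi\tau)\,d\tau)$ and turns $A$ into $\tau^2$. Solving the resulting equation in $\theta$, we get for $h\in C_c^\infty(0,\infty)$
\[
\la\Lambda_\alpha^{-1}h,h\ra=\frac2{\pi^2}\int_0^\infty\sinh(\pi\tau)(\coth\alpha\tau)^\sigma\Big|\int_0^\infty h(r)K_{i\tau}(r)\,dr\Big|^2d\tau .
\]
If $\sigma=1$, insert
\[
\cosh(\pi\tau/2)K_{i\tau}(r)=\int_0^\infty\cos(r\sinh y)\cos(\tau y)\,dy .
\]
If $\sigma=-1$, insert the same identity with $\sinh(\pi\tau/2)$ on the left and two sines on the right \cite[10.32.7]{DLMF}. Let $\hat h$ be the unitary cosine or sine transform of $h$. We obtain the quadratic form of $T_\alpha$ at the function $(\cosh y)^{1/2}\hat h(\sinh y)$ on the half-line. This proves the first claim.

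The operators $g^s|B|^{1/2}$, $s>0$, are Hilbert--Schmidt. So $g^{1/2}Bg^{1/4}$ is trace class. The trace norm of $T_\alpha-g$ is controlled by $\|b^\sigma-1\|_{L^1}$, so $T_\alpha-g$ is analytic in $\alpha$ in that norm.

Let $0\le f\in C_c^\infty(0,\infty)$. For $\zeta$ in a bounded set we have $\|g^{1/4}(g/s-\zeta)^{-1}\|\le Cs^{1/4}/|\im\zeta|$. The resolvent identity gives
\[
\|(T_\alpha/s-\zeta)^{-1}-(g/s-\zeta)^{-1}\|_1\le Cs^{-3/4}|\im\zeta|^{-2}.
\]
Apply the Helffer--Sj\"ostrand formula to the function $x\mapsto f(1/x)$. It gives $\|f(s\Lambda_\alpha)-f(s\Lambda_{\pi/2})\|_1\le Cs^{-3/4}$, and this difference vanishes for large $s$. Since $m\ge1$, the trace norm is integrable in $\xi\in\R^m$ when $s=|\xi|$.

Integrate $\int f\,d(\fm_{\alpha,t}-\fm_{\pi/2,t})$ over $0<t<R$, decompose into fibres, and let $R\to\infty$. By dominated convergence,
\[
I_\alpha[f]-I_{\pi/2}[f]=(2\pi)^{-m}\Tr\int_{\R^m}\big(f(|\xi|\Lambda_\alpha)-f(|\xi|\Lambda_{\pi/2})\big)\,d\xi=J[f]\,\Tr(T_\alpha^m-g^m).
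\]
The last step uses the spectral theorem. Now \eqref{ktrace} follows from Theorem \ref{general}.
\end{proof}

Let $\Xi_\alpha\in L^1(\R)$ be Krein's spectral shift function of the pair $T_\alpha,g$. We use the following facts \cite[Chapter 8]{Ya}. First,
\[
\Tr(T_\alpha^m-g^m)=\int mx^{m-1}\Xi_\alpha(x)\,dx .
\]
Second, for almost every $x$ the determinant $\det(I+(T_\alpha-g)(g-x-i\varepsilon)^{-1})$ has a nonzero limit as $\varepsilon\downarrow0$, with argument $\pi\Xi_\alpha(x)$. In particular $\Xi_\alpha$ is integer-valued outside $[0,1]$. Third, $\Xi_\alpha$ is monotone in the perturbation, and hence in $\alpha$.

For $\alpha>\pi/2$ and $t>0$ define
\begin{equation}\label{xistar}
\Xi^*_\alpha(\sech t)=-\frac1{2\pi}\int_0^\infty\frac{\sin2t\tau}\tau\,(b(\tau)-1)\,d\tau+\frac{1+\sigma}2\Big(\frac1\pi\int_0^\infty\frac{\sin2t\tau}\tau\,\frac{\sinh\pi\tau}{\sinh2\alpha\tau}\,d\tau-\frac12\Big),
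\end{equation}
and let $\Xi^*_\alpha=0$ outside $(0,1)$. With $\mu=\pi/(2\alpha)<1$, the last bracket equals
\[
\frac1\pi\arctan\Big(\tanh(\mu t)\tan\frac{\pi\mu}2\Big)-\frac12=\frac1\pi\arg\sinh\Big(\mu\big(t+i(\tfrac\pi2-\alpha)\big)\Big).
\]
So $\Xi_\alpha^*(x)$ is continuous in $\alpha$ and tends to $0$ as $\alpha\downarrow\pi/2$.

\begin{lem}\label{phase}
For $\alpha>\pi/2$, the function $\Xi_\alpha-\Xi_\alpha^*$ is integer-valued almost everywhere.
\end{lem}

\begin{proof}
Fix $t>0$ and put $\lambda=\cosh t$. We first construct a solution of
\begin{equation}\label{geneig}
(\cosh y-\lambda)u=\lambda Bu,
\end{equation}
using a difference equation of Malyuzhinets type \cite{Ma}. For $|\im y|<\alpha+\frac\pi2$ put
\[
\Psi(y)=(\sinh\mu y)^{(1+\sigma)/2}\exp\int_0^\infty\frac{(\cos y\tau-1)\cos t\tau}{\tau\sinh(\alpha\tau)\cosh(\pi\tau/2)}\,d\tau .
\]
On closed substrips the integral is $-\mu|\re y|+O(1)$, so $\Psi$ is bounded there. For real $y$ we have
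\[
\int_0^\infty\frac{\sin y\tau\,\cos t\tau}{\tau\cosh(\pi\tau/2)}\,d\tau=\arctan\frac{\sinh y}\lambda .
\]
It follows that
\begin{equation}\label{diff}
(\lambda+i\sinh y)\Psi(y+i\alpha)=-\sigma(\lambda-i\sinh y)\Psi(y-i\alpha).
\end{equation}

Define
\[
G(y)=\Psi(y+i\alpha)-\sigma\Psi(y-i\alpha),\qquad\tilde G(y)=\Psi(y+i\alpha)+\sigma\Psi(y-i\alpha).
\]
Then \eqref{diff} reads $\lambda\tilde G=-i\sinh(y)\,G$. It also shows that $G$ and $\tilde G$ extend to the closed strip $|\im y|\le\frac\pi2$, where they are bounded away from simple poles at $\pm t\pm\frac{i\pi}2$. The residue of $G$ at $t+\frac{i\pi}2$ is
\begin{equation}\label{residue}
\varrho=\frac{2\sigma\lambda}{\sinh t}\,\Psi\big(t+i(\tfrac\pi2-\alpha)\big)\ne0 .
\end{equation}
Taking boundary values from inside the strip, define the tempered distributions
\[
u=-i\big(G(y+\tfrac{i\pi}2)+\sigma G(y-\tfrac{i\pi}2)\big),\qquad\tilde u=-i\big(\tilde G(y+\tfrac{i\pi}2)-\sigma\tilde G(y-\tfrac{i\pi}2)\big).
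\]
Then $\lambda\tilde u=\cosh(y)\,u$, so $u$ decays exponentially. A shift by $ia$ multiplies the Fourier transform by $e^{-a\tau}$, which gives $\tilde u=(I+B)u$. Hence $u$ solves \eqref{geneig}. Moreover $u=2\im G(y+\frac{i\pi}2)$ is real and has parity $\sigma$. Near $y=t$ it equals $2\im\big(\varrho/(y-t-i0)\big)$ plus a smooth function.

Next put $Q=|B|^{1/2}$ and $w_\pm=(\cosh y-\lambda\pm i0)^{-1}$, and let $\epsilon$ be the sign of $B$. The map $y\mapsto Q\delta_y$ is smooth and bounded with values in $L^2$. So the operators
\[
A_\pm=I-\epsilon\lambda\,Qw_\pm Q
\]
are trace class perturbations of the identity in $\cH$. The numbers $\det A_\pm$ are the boundary values of the perturbation determinant at $1/\lambda\pm i0$. They are complex conjugate, and nonzero for almost every $t$.

The operator $A_+-A_-$ has its range in the span of $e=Q(\delta_t+\sigma\delta_{-t})$. By \eqref{geneig} and the form of $u$ near $t$,
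\[
u-\lambda w_+Bu=2\pi\varrho\,(\delta_t+\sigma\delta_{-t}),\qquad u-\lambda w_-Bu=2\pi\bar\varrho\,(\delta_t+\sigma\delta_{-t}).
\]
Since $Qu\in\cH$, this gives $A_+Qu=2\pi\varrho e$ and $A_-Qu=2\pi\bar\varrho e$. Thus $A_+A_-^{-1}-I$ has its range in the span of $e$, and $A_+A_-^{-1}e=(\varrho/\bar\varrho)e$. Therefore $\det A_+/\det A_-=\varrho/\bar\varrho$, that is,
\[
\pi\Xi_\alpha(\sech t)\equiv\arg\varrho\pmod\pi .
\]
Finally,
\[
\frac{\sinh((\frac\pi2-\alpha)\tau)}{\sinh(\alpha\tau)\cosh(\pi\tau/2)}=b(\tau)-1 .
\]
So \eqref{residue} and the definition of $\Psi$ give $\arg\varrho\equiv\pi\Xi^*_\alpha(\sech t)\pmod\pi$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{main} and \ref{dirichlet}(c)]
By Theorem \ref{general} and \eqref{k2}, we only have to show that $k_n=\kappa_n$ for $n\ge3$. Both sides are real-analytic in $\alpha$, so we may assume that $\alpha>\pi/2$.

The density of $\varpi_n$ equals $\frac4\pi\int_0^\infty\cos(2t\tau)\sech^mt\,dt$. An integration by parts shows that it also equals
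\[
-\frac2\pi\int_0^\infty\frac{\sin2t\tau}\tau\,\frac d{dt}(\sech^mt)\,dt .
\]
Hence \eqref{xistar} and \eqref{kappa} give
\begin{equation}\label{moments}
\int mx^{m-1}\Xi_\alpha^*(x)\,dx=\kappa_n(\alpha)-\frac\sigma4 .
\end{equation}
In view of \eqref{ktrace}, it suffices to prove that $\Xi_\alpha=\Xi_\alpha^*$.

We first check that these two functions have the same integral. In the cosine or sine representation,
\[
\int\Xi_\alpha=\Tr(g^{1/2}Bg^{1/2})=\frac12\int_0^\infty(b^\sigma-1)(1+\sigma\sech\pi\tau)\,d\tau .
\]
Denote this number by $t_\sigma$, and put $c(\tau)=\coth\alpha\tau-\coth\frac{\pi\tau}2$. Using $\tanh x=2\coth2x-\coth x$, we get
\begin{equation}\label{firsttrace}
t_{1}=\frac12\int_0^\infty\tanh(\pi\tau)c(\tau)\,d\tau,\qquad t_{-1}=\frac12\int_0^\infty\tanh(\pi\tau)\big(2c(2\tau)-c(\tau)\big)\,d\tau .
\end{equation}
Rescale $\tau$ in the term with $c(2\tau)$, and recall that $d\varpi_3=2\sech(\pi\tau)\,d\tau$. This gives
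\[
t_{-1}=\frac12\int_0^\infty\Big(\tanh\frac{\pi\tau}2-\tanh\pi\tau\Big)c(\tau)\,d\tau=-\frac12\int_0^\infty(b-1)\sech\pi\tau\,d\tau=\kappa_3^D+\frac14 .
\]
Also
\[
t_1-t_{-1}=\int_0^\infty\tanh\pi\tau\Big(\frac1{\sinh2\alpha\tau}-\frac1{\sinh\pi\tau}\Big)d\tau=\kappa_3^N-\kappa_3^D-\frac12 .
\]
So $t_\sigma=\kappa_3-\sigma/4$, and \eqref{moments} with $m=1$ gives $\int\Xi_\alpha=\int\Xi_\alpha^*$.

Now let $\alpha'$ run through a countable dense subset of $[\frac\pi2,\alpha]$ containing both endpoints, and put $\Xi^*_{\pi/2}=0$. For almost every $x$, the function $\Xi_{\alpha'}(x)$ is monotone in $\alpha'$, in a direction that depends only on $\sigma$. The function $\Xi^*_{\alpha'}(x)$ is uniformly continuous in $\alpha'$. By Lemma \ref{phase} their difference is an integer, so it is monotone in the same direction. It vanishes at $\alpha'=\pi/2$. Thus $\Xi_\alpha-\Xi_\alpha^*$ has a fixed sign. Since its integral is zero, it vanishes almost everywhere.
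\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{signs}]
The case $n=2$ is clear. Let $n\ge3$ and $\sigma=1$. If $\alpha\le\pi/2$, then $T_\alpha\ge g$, so $\Xi_\alpha\ge0$ and \eqref{ktrace} gives $\kappa_n^N(\alpha)\ge1/4$.

Since $\int_0^\infty\tanh\pi\tau\,(\coth\frac{\pi\tau}2-\coth\pi\tau)\,d\tau=\frac12$, formula \eqref{firsttrace} gives
\[
\kappa_3^N(\alpha)=\frac12\int_0^\infty\tanh(\pi\tau)\,(\coth\alpha\tau-\coth\pi\tau)\,d\tau .
\]
This is positive for $\alpha<\pi$ and zero for $\alpha=\pi$. By \eqref{kappa},
\[
\kappa_n^N(\pi)=\frac14\int\Big(\frac1{\cosh\pi\tau}-\frac{\cosh\pi\tau}{1+\cosh\pi\tau}\Big)d\varpi_n(\tau),
\]
and the integrand is strictly decreasing. For $n\ge4$ the density $d\varpi_n/d\varpi_3$ is strictly increasing, by the product formula $|\Gamma(a+i\tau)|^2=\Gamma(a)^2\prod_{j\ge0}(1+\tau^2/(a+j)^2)^{-1}$. Chebyshev's integral inequality therefore gives $\kappa_n^N(\pi)<\kappa_3^N(\pi)=0$. To finish, apply Theorem \ref{main} to a truncated cone of revolution whose contact angle is slightly less than $\pi$.
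\end{proof}

\end{document}
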